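# Wigner's theorem for Hilbert modules over arbitrary C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all maps $T$ between Hilbert modules over an arbitrary C\*-algebra that satisfy $|\langle Tx,Ty\rangle|=|\langle x,y\rangle|$. No linearity, continuity or surjectivity is assumed. Over every prime C\*-algebra other than $\mathbb C$, such a map is a module isometry up to scalar phases. Over every von Neumann algebra it is, up to central phases, the direct sum of an isometry and a conjugate-linear isometry. In general two further phenomena occur: twisting by a line bundle, and gluing of a linear part to a conjugate-linear part. Examples show that neither can be removed.

## 1. Known results and new results

Throughout, $A$ is a complex C\*-algebra, not necessarily unital or separable. Ideals are closed and two-sided, and $\mathbb T$ is the unit circle. Let $E,F$ be right Hilbert $A$-modules, with inner products linear in the second variable. A map $T:E\to F$ is a **Wigner map** if

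$$|\langle Tx,Ty\rangle|=|\langle x,y\rangle|\qquad(x,y\in E).\tag{W}$$

A map $U:E\to F$ is an **isometry** if $\langle Ux,Uy\rangle=\langle x,y\rangle$ for all $x,y$. Isometries are automatically linear and $A$-linear.

### Previous work

For $A=\mathbb C$, Wigner's theorem says that $Tx=\varphi(x)Ux$, where $\varphi:E\to\mathbb T$ and $U$ is a linear or conjugate-linear isometry [Ba]. The same formula, with $U$ an isometry, is known for Wigner maps $E\to E$ in the following cases.

* $A=M_n(\mathbb C)$ with $n>1$, $T$ is surjective, and $\langle g,h\rangle=1$ for some $g,h\in E$ (Molnár [M1, Theorem 1]).
* $A$ is unital and prime, $E=A$, and $T$ is surjective (Molnár [M1, Theorem 2]).
* $A=M_n(\mathbb C)$ with $n>1$, without further hypotheses (Molnár [M2]).
* $A=K(H)$, and more generally $K(H)\subseteq A\subseteq B(H)$, with $\dim H>1$ (Bakić and Guljaš [BG1, BG2]).

To my knowledge, [BG2] is the best previous result for general modules. Its hypothesis excludes all non-elementary simple C\*-algebras and all factors of types II and III. The lack of a general theorem is noted at the end of [CIMS]. Related results over arbitrary C\*-algebras, such as [LNW], assume that the map is already $A$-linear.

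### Notation

Let $X=\operatorname{Prim}A$, and write $a(P)=a+P\in A/P$. Call $P\in X$ a **character** if $A/P=\mathbb C$. For a character $P$, let $d(P)$ be the dimension of the Hilbert space obtained from $E$ and the semi-inner product $\langle x,y\rangle(P)$.

The support of a vector $x$ is the open set
$$O_x=\{P\in X:\langle x,x\rangle(P)\ne0\}.$$
A vector $x$ can be multiplied by any bounded continuous function on $O_x$; see (F2) in Section 2.

Let $I_E$ be the ideal generated by all inner products in $E$. The module $E$ is **full** if $I_E=A$. A Wigner map satisfies $\langle Tx,Tx\rangle=\langle x,x\rangle$, so its range lies in the Hilbert $I_E$-module $\{z\in F:\langle z,z\rangle\in I_E\}$. Thus assuming that $E$ is full loses no generality.

A **mixed isometry** is a map $U:E\to F$ such that
$$\langle Ux,Uy\rangle=(1-p)\langle x,y\rangle+p\langle y,x\rangle\qquad(x,y\in E),$$
where $p$ is a central projection of the multiplier algebra $M(A)$ and $pA$ is commutative. It is the direct sum of an isometry on $E(1-p)$ and a conjugate-linear isometry on $Ep$.

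### New results

Recall that a space is *extremally disconnected* if the closure of every open set is open. No separation axiom is assumed. The C\*-algebras whose primitive spectrum has this property are the boundedly centrally closed algebras of [AM].

**Theorem A.** *Suppose that $X$ is extremally disconnected. This holds for every prime C\*-algebra and every von Neumann algebra. Then, for arbitrary $E$ and $F$, a map $T:E\to F$ is a Wigner map if and only if*
$$Tx=(Ux)\varphi(x),$$
*where $U$ is a mixed isometry and each $\varphi(x)$ is a central unitary of $M(A)$. If $T$ is surjective, so is $U$.*

*In particular, if $A$ is prime and $A\not\cong\mathbb C$, then $U$ is an isometry and $\varphi(x)\in\mathbb T$.*

All the algebras in the list above are prime, so Theorem A extends all of those results.

The next theorem has no hypothesis on $A$. A **cocycle** on $Y\subseteq X$ is a family of continuous functions $\lambda_{xy}:Y\cap O_x\cap O_y\to\mathbb T$, indexed by $x,y\in E$, such that $\lambda_{xy}\lambda_{yz}=\lambda_{xz}$ wherever all three are defined. A **Wigner datum** is a triple $(\Omega,\lambda^+,\lambda^-)$ with the following properties.

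* **(D1)** $\Omega\subseteq X$ is an open set of characters, $d\ge2$ on $\Omega$, and $d=1$ on $\partial\Omega$. (The characters form a closed set, so $d$ is defined on $\partial\Omega$.)
* **(D2)** $\lambda^+$ is a cocycle on $X\setminus\Omega$, and $\lambda^-$ is a cocycle on $\overline\Omega$.
* **(D3)** $\lambda^+_{xy}(P)\langle x,y\rangle(P)=\lambda^-_{xy}(P)\langle y,x\rangle(P)$ for $P\in\partial\Omega\cap O_x\cap O_y$.

**Theorem B (classification).** *Let $E$ be a full Hilbert module over any C\*-algebra $A$. A map $T:E\to F$ is a Wigner map if and only if there is a Wigner datum such that*

$$\langle Tx,Ty\rangle(P)=\begin{cases}\lambda^+_{xy}(P)\,\langle x,y\rangle(P),&P\in X\setminus\Omega,\\[2pt] \lambda^-_{xy}(P)\,\langle y,x\rangle(P),&P\in\overline\Omega,\end{cases}\tag{1}$$

*where the right side is read as $0$ outside $O_x\cap O_y$. The datum is unique, and every datum arises from a Wigner map into some $F$. Two Wigner maps on $E$ have the same datum if and only if they differ by a unitary between the closed submodules generated by their ranges.*

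This classification gives operator forms of $T$. For a Hermitian line bundle $L$ over $X$, the twisted module $E\otimes L$ is defined in Section 6.

**Theorem C.** *Let $E$ be full.*

1. *Suppose that $A$ has no nonzero commutative ideal. Then the Wigner maps $E\to F$ are exactly the maps*
$$Tx=V(x\otimes s_x),$$
*where $L$ is a Hermitian line bundle over $X$, each $s_x$ is a continuous unit section of $L$ over $O_x$, and $V:E\otimes L\to F$ is an isometry. The map $T$ determines $L$ up to isomorphism. The bundle $L$ is trivial if and only if $Tx=(Ux)\varphi_x$ for an isometry $U$ and functions $\varphi_x\in C(O_x,\mathbb T)$.*

2. *Suppose that $O_g=X$ for some $g\in E$, as happens under Molnár's hypothesis $\langle g,h\rangle=1$. Suppose also that $A$ has no nonzero commutative ideal, or that $d(P)\ge2$ at every character $P$. Then the Wigner maps $E\to F$ are exactly the maps $Tx=(Ux)\varphi_x$, with $U$ a mixed isometry and $\varphi_x\in C(O_x,\mathbb T)$.*

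**Theorem D (sharpness).**

1. *Let $E\neq0$. Every Wigner map on $E$ is a scalar phase function times an additive map if and only if $I_E$ is prime. If $I_E$ is not prime, there is a bijective counterexample $E\to E$.*
2. *If $A$ is separable and the conclusion of Theorem A holds for all bijective Wigner maps $A\to A$, then $X$ is extremally disconnected.*
3. *There are a compact metrizable space $Z$ and full, finitely generated projective Hilbert modules $E,F$ over $C(Z,M_2(\mathbb C))$ that admit a bijective Wigner map $E\to F$ but no isometry $E\to F$.*
4. *There are a Hilbert $C[-1,1]$-module $E$, containing a vector $e$ with $\langle e,e\rangle=1$, and a bijective Wigner map $T:E\to E$ such that no choice of $\varphi_x\in C(O_x,\mathbb T)$ makes $x\mapsto(Tx)\varphi_x$ additive.*

The main step is Proposition 3, which uses functional calculus in place of minimal projections. The use of the operators $z\mapsto x\langle x,z\rangle$, and of the substitution $x\mapsto xa$ followed by a local linear dependence argument, comes from [M1, M2]. The triple products in Section 4 are Bargmann's [Ba].

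## 2. Standard facts

We use basic C\*-algebra and Hilbert module theory [Pe, La], including the following facts.

**(F1)** The map $a\mapsto(a(P))_{P\in X}$ is an injective \*-homomorphism. Each function $P\mapsto\|a(P)\|$ is lower semicontinuous. Each quotient $A/P$ is prime.

**(F2) Dauns–Hofmann theorem.** The centre of $M(A)$ is $C_b(X)$, acting by $(fa)(P)=f(P)a(P)$.

We also apply this to the ideal $J$ corresponding to an open set $O\subseteq X$. If $f\in C_b(O)$ and $a$ vanishes off $O$, there is a unique $fa\in A$ that equals $f(P)a(P)$ on $O$ and vanishes off $O$. If $z$ is a vector with $O_z\subseteq O$, put $zf=\lim_i z(fe_i)$, where $(e_i)$ is an approximate unit of $J$. Then $zf\in\overline{zA}$ and $\langle w,zf\rangle=f\langle w,z\rangle$. Note that $\langle w,z\rangle$ vanishes off $O_w\cap O_z$, by the Cauchy–Schwarz inequality.

**(F3) Kolmogorov decomposition** [Mu]. Let $S$ be a set, and let $k:S\times S\to A$ be such that all finite matrices $[k(s_i,s_j)]$ are positive. Then there is a Hilbert $A$-module generated by vectors $v_s$ with $\langle v_s,v_t\rangle=k(s,t)$. If vectors $w_s\in F$ have the same inner products, then $v_s\mapsto w_s$ extends uniquely to an isometry into $F$.

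**(F4) Non-surjective Wigner theorem** [Ba]; see also [Ge]. Let $K,K'$ be Hilbert spaces. Suppose that a map from the lines of $K$ to the lines of $K'$ preserves $|(\xi,\eta)|$ for unit representatives $\xi,\eta$. Then it is induced by a linear or conjugate-linear isometry $K\to K'$. If $\dim K=1$, the isometry can be chosen linear.

By (F1), $T$ is a Wigner map whenever $\langle Tx,Ty\rangle(P)\in\mathbb T\,\langle x,y\rangle(P)$ for all $x,y,P$. At a character we have $\langle y,x\rangle(P)\in\mathbb T\,\langle x,y\rangle(P)$. Hence all the maps described in Theorems A, B and C are Wigner maps, and we need not check this again.

## 3. The key proposition

**Lemma 1.** *Let $R,S$ be maps between two complex vector spaces, with $R$ linear, $S$ additive, and $S\xi\in\mathbb T R\xi$ for every $\xi$. If $\operatorname{rank}R\ge2$ or $S$ is linear, then $S=\alpha R$ for some $\alpha\in\mathbb T$.*

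*Proof.* Write $S\xi=\alpha_\xi R\xi$. If $R\xi$ and $R\eta$ are independent, additivity gives $\alpha_\xi=\alpha_{\xi+\eta}=\alpha_\eta$. Suppose that $\operatorname{rank}R\ge2$. For any $\xi,\eta\notin\ker R$ there is $\zeta$ with $R\zeta\notin\mathbb CR\xi\cup\mathbb CR\eta$, and so $\alpha_\xi=\alpha_\zeta=\alpha_\eta$. If $\operatorname{rank}R\le1$ and $S$ is linear, then $R$ and $S$ have the same kernel, of codimension at most one, and the claim follows. ∎

For $c,c'\in A$, write $c\sim c'$ if $c^*ac=c'^*ac'$ for all $a\in A$. This relation is norm closed.

**Lemma 2.** *We have $c\sim c'$ if and only if $c(P)\in\mathbb T\,c'(P)$ for every $P\in X$. In particular, $\sim$ respects products and adjoints.*

*Proof.* Sufficiency follows from (F1). Conversely, let $c\sim c'$, and let $\pi:A\to B(H)$ be irreducible with kernel $P$. Since $\pi(A)$ is weakly dense in $B(H)$, we have $\pi(c)^*R\,\pi(c)=\pi(c')^*R\,\pi(c')$ for all $R\in B(H)$. Taking for $R$ the projection onto $\mathbb C\xi$ gives $\pi(c)^*\xi\in\mathbb T\,\pi(c')^*\xi$ for every $\xi$. Now apply Lemma 1. ∎

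**Proposition 3.** *Every Wigner map satisfies $\langle Tx,Ty\rangle\sim\langle x,y\rangle$ for all $x,y\in E$.*

*Proof.* For a vector $z$, let $\theta_z$ be the operator $w\mapsto z\langle z,w\rangle$. Then $0\le\theta_z\le\|z\|^2$. Equation (W) gives
$$\langle Ty,\theta_{Tx}Ty\rangle=\langle y,\theta_xy\rangle,\qquad\langle Tx,Tx\rangle=\langle x,x\rangle.\tag{2}$$

*Step 1.* Let $u\in E$ and $b\in A$ satisfy $\|u\|\le1$ and $\langle u,u\rangle b=b$. Put
$$v=Tu,\qquad w=T(ub),\qquad c=\langle v,w\rangle.$$
Since $\langle u,ub\rangle=b$, applying (W) to the pair $u,ub$ in both orders gives
$$c^*c=b^*b,\qquad cc^*=bb^*.$$
Also $\langle w,w\rangle=\langle ub,ub\rangle=b^*b$. Therefore
$$\langle w,(1-\theta_v)w\rangle=b^*b-c^*c=0.$$
Since $1-\theta_v\ge0$, it follows that $w=\theta_vw=vc$. Now $cc^*=bb^*$ gives $\theta_w=\theta_{vb}$. By (2),
$$\langle Ty,\theta_{vb}Ty\rangle=\langle y,\theta_{ub}y\rangle\qquad(y\in E).\tag{3}$$

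For any $a\in A$, the element $ba$ also satisfies $\langle u,u\rangle ba=ba$. Replacing $b$ by $ba$ in (3) gives
$$\langle vb,Ty\rangle^*\,aa^*\,\langle vb,Ty\rangle=\langle ub,y\rangle^*\,aa^*\,\langle ub,y\rangle.$$
The elements $aa^*$ span $A$, so
$$\langle vb,Ty\rangle\sim\langle ub,y\rangle\qquad(y\in E).\tag{4}$$

*Step 2.* Fix $x,y\in E$ and $\varepsilon>0$, and put $h=\langle x,x\rangle$. Choose continuous functions $f,g:[0,\infty)\to[0,\infty)$, vanishing at $0$, such that:

* $tf(t)^2\le1$ for all $t$, with equality for $t\ge\varepsilon^2/2$;
* $g\le1$, $g=0$ on $[0,\varepsilon^2/2]$, and $g=1$ on $[\varepsilon^2,\infty)$.

Then $u=xf(h)$ and $b=g(h)$ satisfy the hypotheses of Step 1. Put $v=Tu$, $R=\theta_{ub}$ and $S=\theta_{vb}$. The operators $R$ and $S$ are positive contractions. By (3),
$$\langle Tx,(1-S)Tx\rangle=\langle x,(1-R)x\rangle=h-hg(h)^2.$$
This element has norm at most $\varepsilon^2$. Hence $\|(1-R)^{1/2}x\|\le\varepsilon$ and $\|(1-S)^{1/2}Tx\|\le\varepsilon$. It follows that
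$$\|\langle x,y\rangle-\langle x,Ry\rangle\|\le\varepsilon\|y\|,\qquad\|\langle Tx,Ty\rangle-\langle Tx,STy\rangle\|\le\varepsilon\|y\|.$$
On the other hand, (4) and Lemma 2 give
$$\langle Tx,STy\rangle=\langle vb,Tx\rangle^*\langle vb,Ty\rangle\sim\langle ub,x\rangle^*\langle ub,y\rangle=\langle x,Ry\rangle.$$
Since $\sim$ is closed, letting $\varepsilon\to0$ finishes the proof. ∎

## 4. One primitive ideal at a time

In this section $E$ is full and $T:E\to F$ is a Wigner map.

Let $X_+$ be the set of $P\in X$ for which there is a function $\alpha:E\to\mathbb T$ with
$$\langle Tx,Ty\rangle(P)=\overline{\alpha_x}\,\alpha_y\,\langle x,y\rangle(P)\qquad(x,y\in E).\tag{5}$$
Let $X_-$ be the set of characters $P$ for which there is a function $\alpha:E\to\mathbb T$ with
$$\langle Tx,Ty\rangle(P)=\overline{\alpha_x}\,\alpha_y\,\langle y,x\rangle(P)\qquad(x,y\in E).\tag{6}$$

**Proposition 4.** *The sets $X_+$ and $X_-$ are closed and cover $X$. Their intersection is the set of characters $P$ with $d(P)=1$.*

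*Proof.* *The sets cover $X$.* Let $\pi:A\to B(H)$ be irreducible with kernel $P$. Form the Hilbert spaces $K=E\otimes_\pi H$ and $K'=F\otimes_\pi H$. Fullness gives $K\ne0$. For a vector $x$, let $\widehat x$ be the operator $\xi\mapsto x\otimes\xi$. Thus $\widehat x^{\,*}\widehat y=\pi(\langle x,y\rangle)$.

Every nonzero $\xi\in H$ is cyclic, and $xa\otimes\xi=x\otimes\pi(a)\xi$. Hence $\{x\otimes\xi:x\in E\}$ is a dense subspace of $K$.

By Proposition 3 and Lemma 2,
$$|(Tx\otimes\xi,\,Ty\otimes\eta)|=|(x\otimes\xi,\,y\otimes\eta)|\qquad(x,y\in E,\ \xi,\eta\in H).$$
In particular $\|Tx\otimes\xi\|=\|x\otimes\xi\|$. By the equality case of the Cauchy–Schwarz inequality, the rule
$$\mathbb C(x\otimes\xi)\mapsto\mathbb C(Tx\otimes\xi)\qquad(x\otimes\xi\ne0)$$
is well defined on a dense set of lines of $K$. It is isometric for the complete metric $(1-|(\zeta,\zeta')|^2)^{1/2}$ on lines, where $\zeta,\zeta'$ are unit representatives. So it extends isometrically to all lines.

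By (F4), there is a linear or conjugate-linear isometry $W:K\to K'$, linear if $\dim K=1$, such that
$$W\widehat x\,\xi\in\mathbb T\,\widehat{Tx}\,\xi\qquad(x\in E,\ \xi\in H).$$
If $W$ is linear, Lemma 1 gives $\widehat{Tx}=\alpha_xW\widehat x$ with $\alpha_x\in\mathbb T$. This proves (5).

Suppose that $W$ is conjugate-linear, so that $\dim K\ge2$. We claim that $\dim H=1$. Otherwise, choose orthonormal $\xi_1,\xi_2\in H$, and choose $x_1,x_2\in E$ such that $x_1\otimes\xi_1$ and $x_2\otimes\xi_2$ are independent. Kadison's transitivity theorem gives $a_1,a_2\in A$ with $\pi(a_i)\xi_j=\delta_{ij}\xi_j$. For $x=x_1a_1+x_2a_2$, the operator $\widehat x$ has rank at least two. So does $\widehat{Tx}$, which has the same kernel. By Lemma 1, the nonzero conjugate-linear map $W\widehat x$ is then linear, which is impossible.

Thus $\dim H=1$, so $P$ is a character. For a unit vector $\xi\in H$ we have $Tx\otimes\xi=\alpha_xW(x\otimes\xi)$ with $\alpha_x\in\mathbb T$. This proves (6).

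*The intersection.* Let $P$ be a character with $d(P)=1$. Then $\langle x,y\rangle(P)=\overline{\ell(x)}\ell(y)$ for a linear functional $\ell$. Put $\beta_x=\overline{\ell(x)}/\ell(x)$, with $\beta_x=1$ when $\ell(x)=0$. Then
$$\langle y,x\rangle(P)=\overline{\beta_x}\beta_y\langle x,y\rangle(P).$$
So $P\in X_+$ if and only if $P\in X_-$. Since the two sets cover $X$, the point $P$ lies in both.

Next put
$$\Delta(x,y,z)=\langle x,y\rangle\langle y,z\rangle\langle z,x\rangle.$$
Let $C_+$ be the set of $P\in X$ such that $\Delta(Tx,Ty,Tz)(P)=\Delta(x,y,z)(P)$ for all $x,y,z$. Let $C_-$ be the set of characters $P$ such that $\Delta(Tx,Ty,Tz)(P)=\Delta(x,y,z)^*(P)$ for all $x,y,z$. Both sets are closed, and $X_\pm\subseteq C_\pm$.

Let $P$ be a character with $d(P)\ge2$. Choose $e_1,e_2\in E$ that are orthonormal at $P$. Then
$$\Delta(e_1,\,e_1+e_2,\,e_1+ie_2)(P)=1+i\notin\mathbb R,$$
so $P\notin C_+\cap C_-$. Hence $C_+\cap C_-=X_+\cap X_-$, and this is the set of characters with $d=1$.

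*Closedness.* If $P\in C_+\setminus X_+$, then $P\in X_-\subseteq C_-$. So $P\in C_+\cap C_-\subseteq X_+$, a contradiction. Thus $X_+=C_+$, and in the same way $X_-=C_-$. ∎

For $P\in X_+\cap O_x\cap O_y$, put $\lambda^+_{xy}(P)=\overline{\alpha_x}\alpha_y$, with $\alpha$ as in (5). Define $\lambda^-_{xy}$ on $X_-\cap O_x\cap O_y$ in the same way, using (6).

**Lemma 5.** *These numbers do not depend on the choice of $\alpha$, and $\lambda^\pm$ is a cocycle on $X_\pm$.*

*Proof.* Fix $P\in Y:=X_+\cap O_x\cap O_y$. The subspaces $\{z:\langle x,z\rangle(P)=0\}$ and $\{z:\langle y,z\rangle(P)=0\}$ of $E$ are proper, so some $z$ lies in neither. Since $A/P$ is prime, there is $a\in A$ such that
$$c=\langle x,z\rangle\,a\,\langle z,y\rangle$$
satisfies $c(P)\ne0$. Put $c'=\langle Tx,Tz\rangle\,a\,\langle Tz,Ty\rangle$. By (5), for any choices of $\alpha$,
$$c'(Q)=\lambda^+_{xy}(Q)\,c(Q)\qquad(Q\in Y).$$
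Taking $Q=P$ shows that $\lambda^+_{xy}(P)$ does not depend on $\alpha$.

For continuity, let $Q_i\to P$ be a net in $Y$. Suppose that $\lambda^+_{xy}(Q_i)\to\mu$ along a subnet. By (F1), along this subnet,
$$\|(c'-\mu c)(P)\|\le\liminf_i\|(c'-\mu c)(Q_i)\|\le\lim_i|\lambda^+_{xy}(Q_i)-\mu|\,\|c\|=0.$$
So $\mu=\lambda^+_{xy}(P)$. Since $\mathbb T$ is compact, $\lambda^+_{xy}$ is continuous at $P$.

For $\lambda^-$, use the same argument with $c=\langle z,x\rangle\,a\,\langle y,z\rangle$, which is also nonzero at the character $P$. The cocycle identities are immediate from the definition. ∎

## 5. Proof of Theorem B

**Existence.** Given a Wigner map $T$, put $\Omega=X\setminus X_+$. By Proposition 4, $\Omega$ is an open set of characters on which $d\ge2$. Moreover $\overline\Omega\subseteq X_-$, and so $\partial\Omega\subseteq X_+\cap X_-$. This proves (D1).

Restrict the cocycles of Lemma 5 to $X\setminus\Omega$ and to $\overline\Omega$. They satisfy (D2) and (1). Both lines of (1) hold on $\partial\Omega$, which gives (D3).

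**Uniqueness.** Suppose that a datum $(\Omega,\lambda^+,\lambda^-)$ satisfies (1). Given $P\notin\Omega$, use fullness to choose $z$ with $P\in O_z$. Put $\alpha_x=\lambda^+_{zx}(P)$ if $P\in O_x$, and $\alpha_x=1$ otherwise. The cocycle identity gives
$$\lambda^+_{xy}(P)=\overline{\alpha_x}\alpha_y\quad\text{whenever }P\in O_x\cap O_y.\tag{7}$$
Hence $X\setminus\Omega\subseteq X_+$. In the same way, $\overline\Omega\subseteq X_-$.

Since $d\ge2$ on $\Omega$, Proposition 4 gives $\Omega\cap X_+=\emptyset$. Thus $\Omega=X\setminus X_+$. By (7) and its analogue for $\lambda^-$, the two cocycles are those of Lemma 5.

**Realization.** Let $(\Omega,\lambda^+,\lambda^-)$ be any datum. Let $J_+$ and $J_-$ be the ideals of elements vanishing on $X\setminus\Omega$ and on $\overline\Omega$, respectively. Applying (F2) in the quotients gives elements
$$\lambda^+_{xy}\,(\langle x,y\rangle+J_+)\in A/J_+,\qquad\lambda^-_{xy}\,(\langle y,x\rangle+J_-)\in A/J_-.$$
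The algebra $A/(J_++J_-)$ has primitive spectrum $\partial\Omega$. By (D3), the two elements have the same image in this algebra. So they have a common lift $k(x,y)\in A$, whose values are given by the right side of (1).

Fix $x_1,\dots,x_n\in E$ and $P\in X$. Formula (7) and its analogue use only the cocycle identity. They show that $[k(x_i,x_j)(P)]$ is conjugate, by a diagonal scalar unitary, to the Gram matrix $[\langle x_i,x_j\rangle(P)]$ or, at a character, to its transpose. So this matrix is positive. By (F1), $[k(x_i,x_j)]$ is positive. Now (F3) supplies vectors $Tx$ with $\langle Tx,Ty\rangle=k(x,y)$.

**Equivalence.** By (1) and uniqueness, two Wigner maps $T,T'$ have the same datum exactly when $\langle Tx,Ty\rangle=\langle T'x,T'y\rangle$ for all $x,y$. The last assertion of the theorem follows from (F3). ∎

## 6. Proofs of Theorems A and C

**Lemma 6.** *Suppose that $X$ is extremally disconnected; $E$ need not be full. Then every cocycle on $X$ has the form $\lambda_{xy}=\overline{\varphi_x}\varphi_y$ with $\varphi_x\in C(X,\mathbb T)$.*

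*Proof.* We first recall why a continuous function $f:D\to\mathbb T$ on a dense open set $D$ extends continuously to $X$. For $P\in X$, consider
$$\bigcap_N\overline{f(N\cap D)},$$
where $N$ runs over the open neighbourhoods of $P$. This set is nonempty by compactness. Suppose it contained two points, with disjoint open neighbourhoods $V_1,V_2$. Then $P$ would lie in the closures of both $f^{-1}(V_1)$ and $f^{-1}(V_2)$. This is impossible, because disjoint open subsets of an extremally disconnected space have disjoint closures. So $f$ has a limit along $D$ at every point of $X$. The limit function is continuous because $\mathbb T$ is regular.

Now choose a maximal family of pairwise disjoint nonempty open sets $W_j$, each contained in some $O_{z_j}$. By maximality, $W=\bigcup_jW_j$ meets every nonempty open subset of every $O_x$.

Define $\varphi_x=\lambda_{z_jx}$ on $W_j\cap O_x$, and $\varphi_x=1$ on $X\setminus\overline{O_x}$. This is a continuous function on a dense open set, so it extends to $X$. The identity $\lambda_{xy}=\overline{\varphi_x}\varphi_y$ holds on $W\cap O_x\cap O_y$. By continuity it holds on $O_x\cap O_y$. ∎

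### Proof of Theorem A

Apply Theorem B over $I_E$, and identify $\operatorname{Prim}I_E$ with the open subset $\bigcup_xO_x$ of $X$. An irreducible representation of $I_E$ extends to $A$ on the same Hilbert space. So $\Omega$ is an open set of characters of $A$.

The closure $C$ of $\Omega$ in $X$ is clopen and consists of characters. Its indicator function is therefore a central projection $p\in M(A)$ with $pA$ commutative.

Put $\lambda=\lambda^-$ on $C$ and $\lambda=\lambda^+$ off $C$. Since $C$ is clopen, $\lambda$ is a cocycle on $X$. Formula (1) becomes
$$\langle Tx,Ty\rangle=\lambda_{xy}\big((1-p)\langle x,y\rangle+p\langle y,x\rangle\big).\tag{8}$$
Take $\varphi_x$ from Lemma 6, and put $\varphi(x)=\varphi_x$ and $Ux=(Tx)\overline{\varphi_x}$. By (8), $U$ is a mixed isometry, and $Tx=(Ux)\varphi(x)$.

For the assertion on surjectivity, let $\psi_x=(1-p)\varphi_x+p\overline{\varphi_x}$. The vectors $U(x\psi_x)$ and $(Ux)\varphi_x$ lie in the closed submodule generated by $U(E)$. They have the same inner product with every $Uy$, so they are equal. Hence $T(E)\subseteq U(E)$.

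It remains to treat the two named classes of algebras. Let $O$ be the open set corresponding to an ideal $J$. Then $X\setminus\overline O$ corresponds to the annihilator of $J$. In a von Neumann algebra this annihilator is generated by a central projection, so $\overline O$ is clopen.

In a prime algebra, any two nonempty open subsets of $X$ meet. So every nonempty open set is dense, and $X$ is extremally disconnected. Also every continuous function $X\to\mathbb C$ is constant. Hence $\varphi(x)\in\mathbb T$ and $p\in\{0,1\}$. If $p=1$, then $A$ is prime and commutative, so $A\cong\mathbb C$. ∎

### Twisted modules

By a Hermitian line bundle over $X$ we mean a bundle glued from trivial ones by continuous $\mathbb T$-valued transition functions. This makes sense although $X$ need not be Hausdorff. Write $(s,t)$ for the pointwise inner product of two sections.

Given such a bundle $L$, define $E\otimes L$ to be the Hilbert $A$-module generated by symbols $x\otimes s$, where $x\in E$ and $s$ is a bounded continuous section of $L$ over $O_x$, with
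$$\langle x\otimes s,\,y\otimes t\rangle=(s,t)\,\langle x,y\rangle.$$
The right side is defined by (F2). This kernel is positive definite at each $P$, so the module exists by (F1) and (F3). If $L$ is the trivial bundle, the rule $x\otimes f\mapsto xf$ identifies $E\otimes L$ with $E$.

### Proof of Theorem C

**(1)** Let $T$ be a Wigner map. The ideal corresponding to $\Omega$ is commutative, so $\Omega=\emptyset$.

The sets $O_x$ cover $X$. Use the cocycle $\lambda^+$ to glue the bundles $O_x\times\mathbb C$, so that their constant unit sections satisfy $s_y=\lambda^+_{xy}s_x$. Call the resulting bundle $L$. By formula (1),
$$\langle x\otimes s_x,\,y\otimes s_y\rangle=\lambda^+_{xy}\langle x,y\rangle=\langle Tx,Ty\rangle.$$
The vectors $x\otimes s_x$ generate $E\otimes L$, because $x\otimes t=(x\otimes s_x)f$ with $f=(s_x,t)$. So (F3) gives the isometry $V$.

Any representation $Tx=V(x\otimes s_x)$ yields a datum for $T$ with $\Omega=\emptyset$ and $\lambda^+_{xy}=(s_x,s_y)$. By the uniqueness in Theorem B, $T$ determines these transition functions, and hence determines $L$.

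An isometry satisfies $U(xf)=(Ux)f$. So the representations with trivial $L$ are exactly those of the form $Tx=(Ux)\varphi_x$.

**(2)** Either hypothesis forces $\partial\Omega=\emptyset$, so $\Omega$ is clopen. Let $p$ be its indicator function. As in the proof of Theorem A, we obtain (8) for a cocycle $\lambda$ on $X$.

Since $O_g=X$, the function $\varphi_x=\lambda_{gx}$ is defined on all of $O_x$, and $\lambda_{xy}=\overline{\varphi_x}\varphi_y$. Thus $Ux=(Tx)\overline{\varphi_x}$ is a mixed isometry. ∎

## 7. Proof of Theorem D

### Parts 1 and 2

Let $x_1,x_2\in E$ be nonzero vectors with $O_{x_1}\cap O_{x_2}=\emptyset$. Let $T:E\to E$ interchange $x_1+x_2$ and $x_1-x_2$ and fix all other vectors. This bijection multiplies each $x$ by a continuous $\{\pm1\}$-valued function on $O_x$. So it is a Wigner map.

Suppose that $Ux=(Tx)\psi(x)$ is additive, where $\psi(x)\in C(X,\mathbb T)$. Let $\alpha,\beta,\gamma,\delta$ be the values of $\psi$ at $x_1$, $x_2$, $x_1+2x_2$ and $x_1+x_2$, respectively. Additivity gives
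$$x_1\alpha+2x_2\beta=(x_1+2x_2)\gamma,\qquad x_1\alpha+x_2\beta=(x_1-x_2)\delta.$$
Taking inner products with $x_1$ and with $x_2$, we find
$$\delta\overline\gamma=1\ \text{ on }O_{x_1},\qquad\delta\overline\gamma=-1\ \text{ on }O_{x_2}.\tag{9}$$

If $I_E$ is not prime, it contains nonzero ideals $J_1,J_2$ with $J_1J_2=0$. Since $I_EJ_i\neq0$, we can choose nonzero $x_i\in EJ_i$. Their supports are disjoint, and (9) shows that $\psi$ cannot be scalar valued. If $I_E$ is prime, apply Theorem A over $I_E$. This proves part 1.

For part 2, let $O$ be an open set that is neither empty nor dense. By separability, the ideals corresponding to $O$ and $X\setminus\overline O$ have strictly positive elements $x_1$ and $x_2$. By (9), these two open sets have disjoint closures. Hence $\overline O$ is open. ∎

### Part 3

Let $M=\mathbb{CP}^2$, and let $\mathbb D$ be the closed unit disc. By the Hahn–Mazurkiewicz theorem there is a continuous **surjection** $\gamma:\mathbb T\to M$. Attach the disc along $\gamma$:
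$$Z=M\cup_\gamma\mathbb D.$$
This space is compact and metrizable. Since $M$ is simply connected, $\gamma$ extends over $\mathbb D$. This gives a retraction $r:Z\to M$. Let $N=r^*\mathcal O(1)$, with a Hermitian metric.

Cover $Z$ by $Z_1=Z\setminus\{0\}$, where $0$ is the centre of the disc, and by the open disc $Z_2$. Let $L$ be the line bundle with transition function $\zeta/|\zeta|$. A unit section of $L$ over an open set $O$ is thus a pair of continuous functions $f_i:O\cap Z_i\to\mathbb T$ with
$$f_1(\zeta)=\frac{\zeta}{|\zeta|}\,f_2(\zeta)\qquad(\zeta\in O\cap Z_1\cap Z_2).$$
The restriction $L|_M$ is trivial, because $M\subseteq Z_1$.

*The bundle $L$ is not trivial.* Suppose that $(f_1,f_2)$ is a global unit section. Then $f_2$ has winding number $0$ on circles about the origin, so $f_1$ has winding number $1$ on them. Letting the radius tend to $1$ shows that $f_1\circ\gamma$ has winding number $1$. But $\gamma$ is null-homotopic in $M\subseteq Z_1$, a contradiction.

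*The bundle $L$ is trivial on $Z\setminus\{m\}$ for every $m\in M$.* Choose $w\in\mathbb T$ with $\gamma(w)=m$, and put
$$\kappa(\zeta)=\frac{-\overline w\zeta}{(1-\overline w\zeta)^2}.$$
On $\mathbb T\setminus\{w\}$ this function is positive, since $\kappa(we^{it})=1/(4\sin^2(t/2))$.

Define $f_1=\kappa/|\kappa|$ on the punctured open disc, and $f_1=1$ on $M\setminus\{m\}$. The pullbacks of $f_1$ to $M\setminus\{m\}$ and to $\mathbb D\setminus(\{0\}\cup\gamma^{-1}(m))$ are continuous. So $f_1$ is continuous on $Z_1\setminus\{m\}$. The function $\kappa(\zeta)/\zeta$ extends continuously and without zeros to $Z_2$. Let $f_2$ be its phase. Then $(f_1,f_2)$ is a unit section over $Z\setminus\{m\}$.

*The modules.* Let $A=C(Z,M_2(\mathbb C))$, so that $X=Z$. For a Hermitian line bundle $N'$ over $Z$, let $E(N')$ consist of the rows $x=(x_1,x_2)$ of continuous sections of $N'$. The algebra $A$ acts by matrix multiplication, and
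$$\langle x,y\rangle=[(x_i,y_j)]_{i,j=1}^2.$$
This is a full, finitely generated projective Hilbert $A$-module. The support $O_x$ is the complement of the common zero set of $x_1$ and $x_2$. Put
$$E=E(N),\qquad F=E(N\otimes L).$$

Both $N$ and $N\otimes L$ restrict to $\mathcal O(1)$ on $M$. The Chern class $c_2(\mathcal O(1)\oplus\mathcal O(1))$ is nonzero in $H^4(\mathbb{CP}^2;\mathbb Z)$. Hence every element of $E$ or of $F$ vanishes at some point of $M$.

For each open set $O\subseteq Z$ that does not contain $M$, choose a unit section $s_O$ of $L$ over $O$. Define
$$Tx=(x_1\otimes s_{O_x},\ x_2\otimes s_{O_x})\quad\text{on }O_x,$$
and $Tx=0$ elsewhere. The section $Tx$ is continuous, because it is continuous on $O_x$ and has the same pointwise norm as $x$. We have $\langle Tx,Ty\rangle=(s_{O_x},s_{O_y})\langle x,y\rangle$, so $T$ is a Wigner map. It preserves supports. It is bijective: its inverse sends $y\in F$ to the tensor product of $y$ with the section dual to $s_{O_y}$.

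Finally, suppose that $U:E\to F$ is an isometry. Since $U$ is $A$-linear, it maps $Ee_{11}$ into $Fe_{11}$, where $e_{11}$ is the first matrix unit. This gives a $C(Z)$-linear map, preserving inner products, from the sections of $N$ to the sections of $N\otimes L$. Such a map comes from an isomorphism $N\cong N\otimes L$. Then $L$ is trivial, a contradiction. ∎

### Part 4

Let $A=C[-1,1]$ and
$$E=\{(f,g)\in A\oplus A:g(0)=0\},\qquad e=(1,0).$$
Put $c_f=f(0)/\overline{f(0)}$ if $f(0)\ne0$, and $c_f=1$ otherwise. Define
$$T(f,g)(t)=\begin{cases}(f(t),g(t)),&t\ge0,\\[2pt] c_f\,\big(\overline{f(t)},\overline{g(t)}\big),&t\le0.\end{cases}$$
The two formulas agree at $t=0$. The map $T:E\to E$ is a Wigner map and an involution. Its datum has $\Omega=[-1,0)$.

Suppose that $Ux=(Tx)\varphi_x$ is additive, with $\varphi_x\in C(O_x,\mathbb T)$. For $t\ne0$, evaluation at $t$ maps $E$ onto $\mathbb C^2$, and $x(t)=0$ implies $(Ux)(t)=0$. So $U$ induces an additive map $U_t$ of $\mathbb C^2$. It satisfies $U_tv\in\mathbb Tv$ if $t>0$, and $U_tv\in\mathbb T\overline v$ if $t<0$.

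By Lemma 1, $U_t$ is linear for $t>0$ and conjugate-linear for $t<0$. Hence $U(ie)=iUe$ on $(0,1]$, and $U(ie)=-iUe$ on $[-1,0)$. Continuity forces $(Ue)(0)=0$. This contradicts $\langle Ue,Ue\rangle=1$. ∎
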